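# The Activation Energies of Structural Transitions on Multiple-Funnel Energy Landscapes

Claude

*Autonomous unpublished manuscript*

## Abstract

For a sodium chloride cluster, Doye and Wales found that interfunnel activation energies are close to the barriers on the lowest-energy paths, and asked whether this is true in general. We answer this question for any master equation with harmonic transition state rates. For a network of $n$ minima, with at most one transition state per pair, the activation energy of every relaxation mode is within $k_BT\ln(2n^4\rho/\pi^2)$ of the barrier of the same rank in the disconnectivity graph. Here $\rho$ measures the spread of the elementary prefactors. The bound holds at every temperature, requires no separation of time scales, and is optimal to within $k_BT\ln 32$. It follows from optimal limits on the apparent Arrhenius prefactor. We also obtain sharp bounds for the rate constant between two given funnels, and a criterion for much closer agreement.

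## I. Introduction

A central aim of energy landscape theory is to predict slow dynamics from the stationary points of a potential energy surface (PES). The simplest prediction concerns the activation energy for passage between two funnels. One finds the path whose highest transition state is lowest, and measures that transition state from the bottom of the starting funnel. This barrier can be read from a disconnectivity graph [1].

Doye and Wales tested this estimate for (NaCl)$_{35}$Cl$^-$ by solving a master equation on 1624 minima [2]. For eight interfunnel processes, the fitted activation energies and the barriers differ by at most 0.017 eV. The estimate also works for the 38-atom Lennard-Jones cluster, LJ$_{38}$ [3]. Their explanation assumed local equilibrium behind a single transition state and a funnel population concentrated in one minimum. They left the general case open.

The relevant theory is of two kinds. The first concerns low temperature. Wentzell found the exponential order of all the relaxation rates as $T\to0$ [4], and Holley and Stroock bounded the slowest rate to within temperature-independent factors [5]. Bovier *et al.* obtained precise asymptotics when the time scales separate [6], and Cameron constructed all the exponents from a minimum spanning tree [7]. These results control the size of a rate, whereas an activation energy is a slope, measured at finite temperature. The distinction matters: for a large LJ$_{38}$ database the spectrum has no appreciable gap, the interfunnel eigenvalue departs from the Arrhenius form, and the flow spreads over many paths [8,9].

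The second kind consists of exact identities that go back to Tolman [10]. The activation energy is a weighted average of microscopic energies, both for catalytic networks [11] and, as Chattopadhyay and Uberuaga have recently shown, for diffusion on rough landscapes [12]. Voits and Schwarz express the temperature dependence through sums over spanning trees and forests [13]. However, the weights in these formulae are known only once the kinetic problem has been solved. We are not aware of a previous sharp bound on the finite-temperature error of the barrier estimate.

Here we supply such a bound. Let $E_a^{(r)}$ be the activation energy of the $r$th slowest mode and $\Delta_r$ the $r$th largest barrier in the disconnectivity graph. If no two transition states join the same pair of minima, then

$$
\left|E_a^{(r)}(T)-\Delta_r\right|\le k_BT\,\ln\frac{2n^4\rho}{\pi^2}\qquad\text{for all } r \text{ and all } T>0. \tag{1}
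$$

Neither the exponent 4 nor the power of $\rho$ can be reduced. Section II defines the model. In Section III we treat the topography of the network, the entropy of activation, the activation energies of the modes and, finally, the rate constants between specified funnels.

## II. Methods

### A. The network

We represent the PES by a connected graph with $n\ge2$ minima and $m$ transition states, each joining two different minima. The network is *simple* if no pair is joined twice. Minimum $i$ and transition state $e$ have weights

$$
z_i=a_i\exp(-\beta E_i),\qquad c_e=b_e\exp(-\beta E_e^\dagger), \tag{2}
$$

where $\beta=1/k_BT$. The rate constant for leaving $i$ through $e$ is $c_e/z_i$. The harmonic rate constants of Ref. [2] have this form, with the frequencies and point group orders absorbed in $a_i$ and $b_e$.

We take $0<a_-\le a_i\le a_+$ and $0<b_-\le b_e\le b_+$, and write

$$
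\nu_-=\frac{b_-}{a_+},\quad \nu_+=\frac{b_+}{a_-},\quad \rho_a=\frac{a_+}{a_-},\quad\rho_b=\frac{b_+}{b_-},\quad \rho=\frac{\nu_+}{\nu_-}=\rho_a\rho_b. \tag{3}
$$

The energies are arbitrary and may be degenerate.

### B. Dynamics

A mode $P_i(t)=z_if_i\exp(-\lambda t)$ of the master equation satisfies

$$
\sum_{e=\{i,j\}}c_e(f_i-f_j)=\lambda z_if_i, \tag{4}
$$

where the sum is over the transition states adjacent to $i$. The eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$ are the stationary values of the Rayleigh quotient $\sum_ec_e(f_i-f_j)^2/\sum_iz_if_i^2$. For a nonzero eigenvalue, the tangent to the Arrhenius plot defines the activation energy and the apparent prefactor:

$$
E_a=-\frac{d\ln\lambda}{d\beta},\qquad A=\lambda\exp(\beta E_a). \tag{5}
$$

The eigenvalues and eigenvectors of a symmetric matrix that is analytic in one real parameter can be chosen analytic [14]. Each ordered eigenvalue is therefore continuous and piecewise analytic in $\beta$. At an exact crossing our results apply to both one-sided derivatives.

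We normalize $f$ by $\sum_iz_if_i^2=1$. We direct each transition state $e=(i\to j)$ so that $f_i>f_j$, omit those with $f_i=f_j$, and define

$$
x_e=f_i-f_j,\qquad y_e=c_ex_e/\lambda,\qquad s_i=z_if_i. \tag{6}
$$

Equation (4) says that the net outflow of $y$ from minimum $i$ is $s_i$. Apart from its normalization, $y$ is the eigencurrent of Refs. [8,9].

The weights $w_e=x_ey_e$ and $v_i=f_is_i$ each sum to one. Differentiating the Rayleigh quotient, which is stationary in $f$, gives the usual Tolman-type formula

$$
E_a=\sum_ew_eE_e^\dagger-\sum_iv_iE_i. \tag{7}
$$

Terms of zero weight are omitted from all sums below.

### C. Limiting networks

To show that our bounds are sharp we use three limits, in each of which an energy shift $\Lambda$ tends to infinity.

1. Lowering a minimum makes it absorbing, and raising a transition state removes it.
2. Raising all the transition states except those inside chosen connected groups makes each group act as one state of weight $\sum z_i$. The common factor $\exp(-\beta\Lambda)$ is divided out of the slow rates.
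3. Raising a minimum inside such a group removes its contribution to the weight of the group.

We fix the shifts in (1) and (3) first, and then take the shift in (2) large. In each case an eigenvalue that is nonzero and nondegenerate in the limit is analytic in $\beta$ and $\eta=\exp(-\beta\Lambda/2)$ near $\eta=0$ [14]. Since $\Lambda\eta\to0$, its derivative with respect to $\beta$ also converges.

Adding one constant to all the $E_e^\dagger$ changes neither $A$ nor the error of the barrier estimate. We can therefore keep every transition state above its minima, and make the barriers as large as we wish.

## III. Results

### A. Topography of the network

Our bounds involve three properties of the network.

The first is the set of barriers. Order the minima by energy, breaking ties arbitrarily. For each minimum $i$ except the first, let $E_i+d_i$ be the lowest value that the highest transition state can take on a path from $i$ to an earlier minimum. At the bottom of a metastable funnel, $d_i$ is the estimate of Doye and Wales. Arranged in decreasing order, the $d_i$ are $\Delta_1\ge\dots\ge\Delta_{n-1}$.

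The second is the width $K$, the largest number of transition states that leave any connected set of minima. Always $K\le m$, and for a simple network $K\le\lfloor n^2/4\rfloor$.

The third measures length. For a rooted tree in the network, let $R_{ie}=1$ if $e$ lies on the path from the non-root minimum $i$ to the root, and $R_{ie}=0$ otherwise. Let $\mu$ be the smallest value of $\|R\|^{-2}$ over all such trees, where $\|\cdot\|$ is the spectral norm.

If we number ancestors before descendants and label each edge by its outer end, $R$ is triangular. Its norm is therefore at most that of the full triangular matrix of ones of order $n-1$, which belongs to a chain rooted at one end. For that chain, $(RR^T)^{-1}$ is the second-difference matrix with one absorbing and one reflecting end. Its lowest eigenvalue gives

$$
\mu\ge\mu_n\equiv4\sin^2\frac{\pi}{4n-2}\ge\frac{\pi^2}{4n^2}. \tag{8}
$$

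We also need the known limit [4,7]

$$
\lim_{T\to0}\left(-k_BT\ln\lambda_r\right)=\Delta_r. \tag{9}
$$

A short proof, which allows degenerate energies, is as follows. Select the first minimum and the $r$ minima with the largest $d_i$. Around each selected $i$, take the set reachable through transition states below $E_i+\Delta_r$. These $r+1$ sets are disjoint, because an overlap would give $d_i<\Delta_r$ for the later of the two minima. On the span of their indicator functions, the Rayleigh quotient is at most a constant times $\exp(-\beta\Delta_r)$.

Next let $f$ vanish at the first minimum and at the $r-1$ minima with the largest $d_i$. From any other minimum $i$, repeated passage to earlier minima reaches one of these zeros without exceeding $E_i+\Delta_r$. The Cauchy–Schwarz inequality along this path bounds $z_if_i^2$ by a constant times $\exp(\beta\Delta_r)$ times the numerator of the Rayleigh quotient. The constants do not depend on $T$, so the min–max principle gives Equation (9).

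### B. Thermodynamics of activation

Our first result is that *for every relaxation mode, at every temperature, and whatever the energies,*

$$
\boxed{\;\mu\,\nu_-\le A\le 2K\,\nu_+\;} \tag{10}
$$

To prove this, we substitute Equation (2) into Equation (7) and use $\lambda/c_e=x_e/y_e$ and $z_i=s_i/f_i$. This gives

$$
\ln A=\sum_ew_e\ln b_e-\sum_iv_i\ln a_i+S, \tag{11}
$$

$$
S=\sum_ex_ey_e\ln\frac{x_e}{y_e}-\sum_if_is_i\ln\frac{f_i}{s_i}. \tag{12}
$$

The first two terms of Equation (11) together lie between $\ln\nu_-$ and $\ln\nu_+$. The remainder, $S$, is the contribution of the network to the entropy of activation, in units of $k_B$. We must show that $\ln\mu\le S\le\ln 2K$. The form of $S$ resembles the logarithmic commutators of Rochberg and Weiss [15], but we estimate it directly.

**The upper limit.** The flow $y$ has no cycles, since $f$ decreases along it. By the flow decomposition theorem [16], it is a sum of directed paths $\gamma$ with weights $\omega_\gamma>0$. Each path runs from a minimum with $f>0$ to one with $f<0$, and the paths that start or end at $i$ have total weight $|s_i|$.

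On a path from $i$ to $j$, the total drop can be written in two ways:

$$
L_\gamma=\sum_{e\in\gamma}x_e=|f_i|+|f_j|.
$$

Let $H_{\rm step}$ be the Shannon entropy of the fractions $x_e/L_\gamma$, and $H_{\rm end}$ that of the two fractions $|f_i|/L_\gamma$ and $|f_j|/L_\gamma$. The terms $L_\gamma\ln L_\gamma$ cancel, leaving

$$
\sum_ey_ex_e\ln x_e-\sum_i|s_i||f_i|\ln|f_i|=\sum_\gamma\omega_\gamma L_\gamma\,(H_{\rm end}-H_{\rm step}). \tag{13}
$$

The right side is an average, because $\sum_\gamma\omega_\gamma L_\gamma=\sum_ex_ey_e=1$.

For the other terms of $S$ we use level sets. Let $D$ run over the connected components of $\{f>\tau\}$ when $\tau>0$, and of $\{f<\tau\}$ when $\tau<0$. The flow crosses the boundary $\partial D$ in one direction only, so

$$
M_D=\sum_{e\in\partial D}y_e=\sum_{i\in D}|s_i|.
$$

Let $H_{\rm cut}$ be the entropy of the fractions $y_e/M_D$, and $H_{\rm well}$ that of the fractions $|s_i|/M_D$. Transition state $e$ lies on one of these boundaries for a range of $\tau$ of length $x_e$. Minimum $i$ lies in one of the components for a range of length $|f_i|$. Hence

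$$
-\sum_ex_ey_e\ln y_e+\sum_i|f_i||s_i|\ln|s_i|=\int d\tau\sum_DM_D\,(H_{\rm cut}-H_{\rm well}), \tag{14}
$$

and again the weights have total one.

Adding Equations (13) and (14) gives the exact identity

$$
S=\langle H_{\rm cut}\rangle+\langle H_{\rm end}\rangle-\langle H_{\rm step}\rangle-\langle H_{\rm well}\rangle. \tag{15}
$$

Thus transition states in parallel raise the prefactor, while steps in series and a broad funnel population lower it. All four entropies are non-negative, $H_{\rm cut}\le\ln K$ and $H_{\rm end}\le\ln2$. Therefore $S\le\ln2K$.

**The lower limit.** Equation (15) already gives $S\ge-2\ln(n-1)$. To reach the optimal constant, we reduce the flow to flows on trees.

Write $x_e=x_e^++x_e^-$, where $x_e^+=\max(f_i,0)-\max(f_j,0)$ is the part of the drop that lies above zero. Since $0\le x_e^\pm\le x_e$, we have $S\ge S_++S_-$, where

$$
S_+=\sum_ex_e^+y_e\ln\frac{x_e^+}{y_e}-\sum_{f_i>0}f_is_i\ln\frac{f_i}{s_i}
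$$

and $S_-$ is the same expression for the eigenvector $-f$. Let $V_+$ and $V_-$ be the sums of $v_i$ over the minima with $f_i>0$ and $f_i<0$. As $V_++V_-=1$, it is enough to show that $S_+\ge V_+\ln\mu$.

Let each minimum with $f_i>0$ independently choose one of its outgoing transition states, with probability proportional to $y_e$. The choices form a forest whose roots have $f\le0$. Let $R$ be its path matrix, and send each source $s_i$ to its root. The resulting flow is $\hat y_e=\sum_is_iR_{ie}$, which is zero on transition states that were not chosen.

The mean of $\hat y_e$ is $y_e$, by induction in order of decreasing $f$. Indeed, if this holds for the flows into $i$, then the mean amount passing through $i$ equals the total outflow of $y$ from $i$, and that amount is independent of the choice made at $i$. Since $S_+$ is concave in the $y_e$, it is at least the mean of $\hat S_+$, its value with $\hat y$ in place of $y$.

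Now fix the forest. We have $f_i=\sum_eR_{ie}x_e^+$. Hence $Q_{ie}=s_iR_{ie}x_e^+/V_+$ is a probability distribution, with marginals $f_is_i/V_+$ and $x_e^+\hat y_e/V_+$. Jensen's inequality gives

$$
\begin{aligned}
\hat S_+&=-2V_+\sum_{i,e}Q_{ie}\ln\sqrt{\frac{\hat y_ef_i}{x_e^+s_i}}\\
&\ge-2V_+\ln\left[\frac1{V_+}\sum_{i,e}\sqrt{f_is_i}\;R_{ie}\sqrt{x_e^+\hat y_e}\right]\\
&\ge-2V_+\ln\|R\|.
\end{aligned} \tag{16}
$$

The last step holds because the two vectors of square roots each have squared length $V_+$. (This estimate is a form of Kingman's convexity theorem for positive matrices [17].) The matrix $R$ has one block for each tree, so $\|R\|^{-2}\ge\mu$. Therefore $\hat S_+\ge V_+\ln\mu$ for every forest, which completes the proof of Equation (10).

**Sharpness.** The lower limit is optimal for every graph. In a rooted tree that attains $\mu$, keep one branch at the root whose block of $R$ has the largest norm. Give its non-root minima energy zero and prefactor $a_+$, and its transition states energy $B$ and prefactor $b_-$. Make all other minima absorbing and remove all other transition states. The rate matrix on the branch is then $\nu_-\exp(-\beta B)(RR^T)^{-1}$. Its lowest eigenvalue is nondegenerate, because $RR^T$ has positive entries, and it has $A=\mu\nu_-$.

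For the upper limit, take two groups of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ minima. Let each have a single occupied minimum, with energy zero and prefactor $a_-$. Join every pair across the groups by a transition state of energy $B$ and prefactor $b_+$. Then $A=2\lfloor n^2/4\rfloor\nu_+$.

For simple networks, both ends of the range

$$
4\nu_-\sin^2\frac{\pi}{4n-2}\le A\le2\nu_+\left\lfloor\frac{n^2}{4}\right\rfloor
$$

are therefore optimal for every $n$.

### C. Activation energies of the relaxation modes

Our main result is that *for every network, every mode and every temperature,*

$$
\boxed{\;\left|E_a^{(r)}(T)-\Delta_r\right|\le k_BT\,\ln\frac{2K\rho}{\mu}\;} \tag{17}
$$

Equation (1) follows from $K\le n^2/4$ and Equation (8).

For the proof, consider $F(T)=-k_BT\ln\lambda_r$. Equation (5) gives $dF/dT=-k_B\ln A$ and $E_a=F+k_BT\ln A$. Equation (9) gives $F\to\Delta_r$ as $T\to0$. Since $F$ is continuous and piecewise analytic, with a derivative bounded by Equation (10), we may integrate from zero:

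$$
E_a^{(r)}(T)-\Delta_r=k_B\int_0^T\ln\frac{A(T)}{A(T')}\,dT'. \tag{18}
$$

By Equation (10), the integrand has magnitude at most $\ln(2K\rho/\mu)$. This proves Equation (17).

No assumption was made about the eigenvector, so the bound holds throughout the avoided crossings that complicated the analysis in Ref. [2]. It also covers fitted activation energies. A least-squares slope is a convex combination of secant slopes, and each secant slope is an average of $E_a$. Equation (17) therefore holds for a fit over any range, however narrow, with $T$ the highest temperature used.

The harmonic approximation can be relaxed as well. Suppose that $z_i$ and $c_e$ are any positive analytic functions of $\beta$ whose free energies tend to $E_i$ and $E_e^\dagger$ as $T\to0$. The proof of Equation (10) uses only their values and first derivatives, so it holds with $a_i(T)$ and $b_e(T)$ defined by tangents, as in Equation (5). In the proof of Equation (9), the constants become subexponential factors, which do not affect the limit. Equation (17) then holds whenever $\nu_\pm$ bound the ratios $b_e/a_i$ at all temperatures up to $T$.

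**Sharpness.** Take two groups, $X$ and $Y$, of $p$ minima each. Let $X$ have one occupied minimum, with energy zero and prefactor $a_-$, and let $Y$ contain an absorbing global minimum. Join the groups by $p^2$ transition states of energy $B_1$ and prefactor $b_+$. Attach to the global minimum a chain of $N$ minima, with energy zero and prefactor $a_+$, linked by transition states of energy $B_2<B_1$ and prefactor $b_-$. Then $\Delta_1=B_1$ and $\Delta_2=B_2$.

The rate of escape from $X$ is $p^2\nu_+\exp(-\beta B_1)$, and the slowest rate in the chain is $\mu_{N+1}\nu_-\exp(-\beta B_2)$. Choose $\beta(B_1-B_2)$ just below

$$
\Omega=\ln\frac{p^2\rho}{\mu_{N+1}}. \tag{19}
$$

The chain mode is now the slowest, and escape from $X$ is the next. Hence $E_a^{(1)}=B_2$ and $E_a^{(2)}=B_1$, and the two errors approach $-k_BT\Omega$ and $+k_BT\Omega$.

With $N=2p$ and $n=4p$, we have $\mu_{N+1}<\pi^2/n^2$, and so $\Omega>\ln(n^4\rho/16\pi^2)$. Whenever $n$ is a multiple of four, Equation (1) is therefore attained to within $k_BT\ln32$, for errors of either sign.

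The pruned (NaCl)$_{35}$Cl$^-$ database has $n=1624$ and $m=2639$ [2]. For networks of this size with $\rho=1$, Equation (17) and $K\le m$ limit the error to $22.5\,k_BT$. Our example with $p=31$ and $N=1562$ needs 2583 transition states and gives $\Omega\approx20.7$. At 400 K, the largest possible error for such networks thus lies between 0.71 and 0.78 eV. The agreement to 0.017 eV found for sodium chloride does not follow from large barriers alone.

### D. Dynamics between two funnels

Equation (17) pairs modes and barriers by rank. To follow one particular process, it is more convenient to use the steady-state rate constant [9,18]. Let $X$ and $Y$ be disjoint connected sets of minima, and define

$$
k_{XY}=\frac{C}{Z_X},\qquad Z_X=\sum_{i\in X}z_i,\qquad C=\min_q\sum_ec_e(q_i-q_j)^2, \tag{20}
$$

where $q=1$ on $X$ and $q=0$ on $Y$.

Let $E^*$ be the energy of the highest transition state on a lowest path from $X$ to $Y$. Let $E_X$ be the lowest energy in $X$, so that the barrier estimate is $\Delta E=E^*-E_X$. If $X$ contains $n_X$ minima and no self-avoiding path from $X$ to $Y$ has more than $\ell$ steps, then *the activation energy of $k_{XY}$ satisfies*

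$$
\boxed{\;-\ln(n_X\ell K\rho)\le\frac{E_a-\Delta E}{k_BT}\le\ln(\ell K\rho_b)\;} \tag{21}
$$

For the proof, take the minimizing $q$, direct the transition states down its gradient, and set $x_e=q_i-q_j$, $y_e=c_ex_e/C$ and $w_e=x_ey_e$. Differentiation gives $E_a=\bar E^\dagger-U_X$, where $\bar E^\dagger=\sum_ew_eE_e^\dagger$ and $U_X=\sum_{i\in X}z_iE_i/Z_X$.

Now $y$ is a unit flow without cycles, and every path in its decomposition has total drop one. By the maximum principle, the sets $\{q>\tau\}$ with $0<\tau<1$ are connected. The arguments for Equations (13) and (14) give

$$
\ln C+\beta\bar E^\dagger=\sum_ew_e\ln b_e+\langle H_{\rm cut}\rangle-\langle H_{\rm step}\rangle,
$$

which lies between $\ln(b_-/\ell)$ and $\ln(Kb_+)$.

Since $x_e\le1$ and $y_e\le1$, we also have

$$
x_e\le C/c_e,\qquad y_e\le c_e/C. \tag{22}
$$

Sum the first inequality along a lowest path. Sum the second over the boundary of the set reachable from $X$ below $E^*$. Both left sides sum to at least one. As in critical path analysis [19], this places $\ln C+\beta E^*$ between the same two limits. Subtraction gives $\beta|\bar E^\dagger-E^*|\le\ln(\ell K\rho_b)$.

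Finally, $\beta(E_i-E_X)\le\ln(\rho_aZ_X/z_i)$ for $i\in X$. Averaging with the weights $z_i/Z_X$, whose entropy is at most $\ln n_X$, gives

$$
0\le\beta(U_X-E_X)\le\ln(n_X\rho_a). \tag{23}
$$

Equation (21) follows.

**Sharpness.** For simple networks with $\rho=1$, the error lies between $-4k_BT\ln n$ and $3k_BT\ln n$. Two examples show that both coefficients are optimal. In each, $p$ is large and $\beta\delta=\ln(p^3/\ln p)$.

First, let $X$ and $Y$ each contain $p$ minima of equal energy. Join them by a chain of $p$ transition states at $E^*$, and also directly by $p^2$ transition states at $E^*+\delta$. Then

$$
C\propto\exp(-\beta E^*)\left[p^{-1}+p^2\exp(-\beta\delta)\right].
$$

The error is $\delta\ln p/(1+\ln p)$. As $n=3p-1$, this is $k_BT[3\ln n-O(\ln\ln n)]$.

Second, join each of the $p$ minima of $X$ to each of $p$ intermediates at energy $E^*$. Connect every intermediate to the head of a chain of $p$ steps leading to a single minimum $Y$, with all these further transition states at $E^*-\delta$. Then

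$$
C^{-1}\propto\exp(\beta E^*)\left[p^{-2}+(p+p^{-1})\exp(-\beta\delta)\right],
$$

so $E^*-\bar E^\dagger=\delta[1-O(1/\ln p)]$. Place all but one of the minima of $X$ at $k_BT\ln(p/\ln p)$ above $E_X$. These minima hold a fraction $1-O(1/\ln p)$ of the population. As $n=3p+1$, the total error is $-k_BT[4\ln n-O(\ln\ln n)]$.

**A criterion for close agreement.** Let $*$ be the highest transition state on a lowest path $\gamma$. Let $\Gamma$ be any set of other transition states whose removal, together with $*$, separates $X$ from $Y$. The quantity

$$
\sigma=\sum_{e\in\gamma,\;e\ne*}\frac{c_*}{c_e}+\sum_{e\in\Gamma}\frac{c_e}{c_*} \tag{24}
$$

measures the competition in series and in parallel, and can be evaluated without solving the master equation. *If $0<\sigma\le1/2$, then*

$$
\left|E_a-(E^*-U_X)\right|\le2\sigma\,k_BT\ln\frac{m\rho_b}{\sigma}. \tag{25}
$$

To see this, sum Equation (22) over $\gamma$ and over $\Gamma\cup\{*\}$. This gives $(1+\sigma)^{-1}\le C/c_*\le1+\sigma$. Separating the term $*$ in the same two sums gives

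$$
\epsilon\equiv1-w_*\le(1-x_*)+(1-y_*)\le\sigma(1+\sigma)\le2\sigma.
$$

Equation (22) also implies $w_e\le\min(C/c_e,\,c_e/C)$, and hence $\beta|E_e^\dagger-E^*|\le\ln(2\rho_b/w_e)$. There are fewer than $m$ weights other than $w_*$, and they sum to $\epsilon$. Therefore

$$
\beta|\bar E^\dagger-E^*|\le\epsilon\ln(2m\rho_b/\epsilon).
$$

Since $m\ge2$, the right side increases with $\epsilon$ on $(0,1]$, and Equation (25) follows. This confirms, with an error bound, the suggestion in Ref. [2] that the barrier should be measured from the mean energy of the funnel.

**Straight Arrhenius plots.** From the agreement they observed, and the absence of positive curvature, Doye and Wales tentatively inferred that most of the flow crosses one transition state. This converse does not hold in general.

Consider the constant-resistance bridge of circuit theory [20], with four minima $X$, 1, 2 and $Y$ and equal prefactors. Put the transition states $X$–1 and 2–$Y$ at $E^*-\delta$, put $X$–2 and 1–$Y$ at $E^*+\delta$, and put 1–2 at $E^*$. Here $\delta>0$ is arbitrary. With $\theta=\exp(\beta\delta)$, conservation of flow gives $q_1=\theta/(1+\theta)$ and $q_2=1/(1+\theta)$. Hence $C=c_*$ at all temperatures, and the central transition state carries a fraction $\tanh(\beta\delta/2)$ of the net flow.

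Replacing the central transition state by a copy of the whole bridge leaves $C$ unchanged. With $h$ nested bridges, every path that avoids the innermost transition state must rise to $E^*+\delta$, so that state is still the highest on the lowest path. The rate constant is exactly of the Arrhenius form, with $E_a=\Delta E$. Yet the innermost transition state carries only a fraction $\tanh^h(\beta\delta/2)$ of the net flow, which tends to zero as $h$ increases.

## IV. Conclusion

The correspondence between activation energies and lowest-path barriers is general, with an error proportional to $k_BT$ and logarithmic in the size of the network and the spread of the prefactors. For a given network, temperature and set of prefactors, the relative error therefore vanishes as the barriers grow. Local equilibrium, a dominant path and a spectral gap are all unnecessary. The reason is that the network affects the Arrhenius prefactor only through the four entropies of Equation (15).

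The bounds are sharp, so the much closer agreement seen for (NaCl)$_{35}$Cl$^-$ reflects particular features of that landscape. Equation (25) gives a sufficient condition for such agreement, although we have not evaluated it for the sodium chloride database. Our extreme examples are abstract networks, and it remains to be seen how closely the landscapes of real clusters approach them.
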